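\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\mathcal{O}}}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Rectangular Pattern Matching without Range Reporting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gawrychowski and Górkiewicz [ESA 2025] proved that a two-dimensional text of size $n$ has an index of size $\Oh(n\log n)$ that finds all $k$ occurrences of a rectangular pattern of size $m$ in $\Oh(m+k\log^{\varepsilon}n)$ time. Their proof relies on an advanced structure for orthogonal range reporting. We give an elementary proof, in which a short halving argument makes range reporting unnecessary and the only imported result is a static dictionary. The simpler index is also faster: in the same space, it answers queries in optimal $\Oh(m+k)$ time. It can be built deterministically in $\tOh(n)$ time.
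\end{abstract}

\section{Introduction}

An index for a text is a data structure that lists the occurrences of a given pattern without scanning the text. For ordinary strings, the suffix tree~\cite{Weiner} does this in linear space and in time proportional to the length of the pattern plus the number of occurrences.

We study the same task for rectangular arrays of characters. Let the text have dimensions $H\times W$ and size $n=HW$, and let the pattern have dimensions $h\times w$ and size $m=hw$. Giancarlo gave a linear-space index for square patterns~\cite{G95}. For arbitrary rectangles he gave an index of size $\Oh(\min(H,W)\,n)$, with a matching lower bound for a class of trie-like indexes~\cite{G93}.

Gawrychowski and Górkiewicz~\cite{GG} stepped outside this class and obtained $\Oh(n\log n)$ space with $\Oh(m+k\log^{\varepsilon}n)$ query time, where $k$ is the number of occurrences and $\varepsilon>0$ is any constant. Theirs is the only proof of these bounds that we know of. For $h\ge w$, they cut every strip of $w$ consecutive columns after every $w$ rows. The parts of the pattern above and below a cut are searched for in two tries, and the two answers are intersected with the range reporting structure of Chan, Larsen and Pătraşcu~\cite{CLP}. Widths up to $\log n$ need a separate index, as they cannot pay for the range queries. Such an intersection step is the usual way to search among sampled suffixes; see the survey~\cite{Lewenstein}, or~\cite{Thankachan} for a recent example.

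\paragraph{Our contribution.}
We show that the intersection can be avoided. In addition to regularly spaced rows, we mark each row of a strip that is not the \emph{majority} choice, given the $\lceil w/2\rceil$ rows below it. An unmarked row is then determined by the rows below it. So, as far as the first marked row of an occurrence, the top of the pattern does not have to be searched for at all: checking it for a single candidate settles it for all of them. The extra marks are few, because each one halves a number of occurrences, and these halvings accumulate across different widths. This gives the theorem of~\cite{GG}, with the factor $\log^{\varepsilon}n$ removed.

\begin{theorem}\label{thm:main}
Every two-dimensional text of size $n$ has an index of size $\Oh(n\log n)$ that reports all $k$ occurrences of any rectangular pattern of size $m$ in $\Oh(m+k)$ time.
\end{theorem}

\noindent The index consists of one trie for the rows, and one trie with some linked lists for each width and orientation. Compared with~\cite{GG}, it has no range reporting, no tries of reversed strings, no special case for small widths, and no hierarchy of names for fragments of power-of-two lengths. Sections~\ref{sec:prelim}--\ref{sec:marking} contain the whole proof. Section~\ref{sec:construction} adds that the near-linear construction time of~\cite{GG} is preserved.

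From~\cite{GG} we keep the split into tall and wide patterns, the use of one structure per width, and the regularly spaced samples whose numbers form a harmonic sum. Reading rows as symbols goes back to Bird~\cite{Bird} and Baker~\cite{Baker}, and trying every offset in a trie of sampled suffixes to Kärkkäinen and Ukkonen~\cite{KU}. Our counting is a form of the light-edge argument of Sleator and Tarjan~\cite{ST}. Its closest relatives on strings are the bound on the sum of irreducible LCP values~\cite{KMP} and the samples derived from path decompositions of suffix trees~\cite{STPD}. What we add is the majority rule for strips, the amortisation of its cost over all widths, and its use in place of range reporting.

\paragraph{Computational model.}
As in~\cite{GG}, we work on a word RAM with $\Theta(\log n)$-bit words, a character occupies one word, and space is counted in words. All bounds are deterministic and worst-case. We assume $n\ge 2$, and $\log$ is the binary logarithm.

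\section{Preliminaries}\label{sec:prelim}

\paragraph{Strings and rectangles.}
Positions are numbered from $1$. For a string $S$, the fragment from position $i$ to position $j$ is $S[i\dd j]$, and the suffix starting at $i$ is $S[i\dd]$. The text is $T$ and the pattern is $P$. Their $i$-th rows from the top are $T[i]$ and $P[i]$. For a rectangular array $R$, let $\occ(R)$ be the number of its occurrences in $T$. If $R'$ contains $R$, then $\occ(R')\le\occ(R)$.

\paragraph{Strips.}
A \emph{strip} of width $w$ consists of $w$ consecutive columns of $T$. We read it from top to bottom as a string $S$ of length $H$, whose symbols are its rows. Thus a fragment $S[i\dd j]$ is both a string and a rectangle. A pattern of width $w$ is read in the same way, and its occurrences in $T$ are exactly its occurrences in the strips of width $w$.

\paragraph{Tools.}
We import one result: any $N$ one-word keys, each with one word of data, can be stored in $\Oh(N)$ space with constant worst-case lookup time~\cite{FKS}. It gives the classical blind search in a Patricia trie~\cite{Morrison,FG}, which we recall.

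\begin{lemma}\label{lem:blind}
For a lexicographically sorted list of $N$ strings over one-word symbols, there is a structure of size $\Oh(N)$ that, given a string $Y$, returns an interval of the list in $\Oh(|Y|)$ time, without accessing the listed strings. If some listed string begins with $Y$, the interval consists of exactly those that do.
\end{lemma}
\begin{proof}
Take the trie of the strings and keep only the root, the branching nodes, and the nodes where a string ends. Each of these $\Oh(N)$ nodes stores the length of the prefix it represents, the interval of strings with that prefix, and a dictionary of its children, keyed by the first symbol on the edge. Start at the root. While the current node has length $\ell<|Y|$, move to the child with key $Y[\ell+1]$, returning the empty interval if there is none. Return the interval of the last node. If $Y$ is a prefix of a listed string, the walk follows that string and stops at its first node of length at least $|Y|$, which holds the required interval.
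\end{proof}

The second tool is a simple instance of filtering search~\cite{Chazelle}.

\begin{lemma}\label{lem:filter}
An array $G[1\dd N]$ with values in $\{0,\dots,s-1\}$ can be stored in $\Oh(N)$ space so that, given an interval $I$ and a number $d\ge0$, we can list the indices $x\in I$ with $G[x]\ge d$. If there are $t$ of them, this takes $\Oh(s+t)$ time, and the first is found in $\Oh(s)$ time.
\end{lemma}
\begin{proof}
Link each index to the next index with the same value. At each index $x$ divisible by $s$, store for each of the $s$ values a pointer to its first appearance in $G[x\dd N]$, if any. To answer a query, scan $I$ until it ends or we reach a multiple of $s$. In the latter case, for each value $d,\dots,s-1$, follow the stored pointer and then the links while they stay in $I$.
\end{proof}

\section{Two-Dimensional Index}\label{sec:index}

We now prove Theorem~\ref{thm:main}, postponing one combinatorial lemma to Section~\ref{sec:marking}. We may assume $h\ge w$, because a second copy of the index, built for the transposed text, serves the other patterns. Patterns that do not fit in $T$ are rejected at once, so only widths $w\le\min(H,W)$ matter. Whenever a width $w$ is under discussion, we write
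\[
s=\lceil w/2\rceil .
\]

\paragraph{Naming the rows.}
Sort the $n$ row suffixes $T[i][j\dd]$ and apply Lemma~\ref{lem:blind} to them. Store $T$, the sorted list of starting cells, and the place $\rank(i,j)$ of each cell in this list. This takes $\Oh(n)$ space. For a string $X$ that occurs in a row of $T$, let $I(X)$ be the interval of suffixes beginning with $X$. Then
\begin{equation}\label{eq:test}
X \text{ occurs in row $i$ starting at column $j$}\iff \rank(i,j)\in I(X).
\end{equation}
Different strings of the same length have disjoint intervals, so we use $\min I(X)$ as a one-word \emph{name} for $X$. From now on, the symbols of the strips are represented by their names. These names are only needed to build the index, and the strips are never stored.

Given any $X$, we search for it and compare it with the first suffix in the returned interval. In $\Oh(|X|)$ time, this either yields $I(X)$ or shows that $X$ does not occur.

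\paragraph{Marking the strips.}
The index keeps only some suffixes of the strips, chosen by the following lemma.

\begin{lemma}\label{lem:marking}
We can mark $\Oh(n\log n)$ positions, in total over all strips of all widths, so that the following holds for all strips $S,S'$ of the same width $w$.
\begin{enumerate}
\item[(a)] Among any $s$ consecutive positions of $S$, at least one is marked.
\item[(b)] If position $i\le H-s$ of $S$ and position $i'\le H-s$ of $S'$ are both unmarked, and $S[i+1\dd i+s]=S'[i'+1\dd i'+s]$, then $S[i]=S'[i']$.
\end{enumerate}
\end{lemma}

A \emph{mark} is a pair $(S,i)$ such that position $i$ of strip $S$ is marked. Its \emph{gap} is the number of consecutive unmarked positions directly above it, which is less than $s$ by~(a).

For each width $w$, we store the list of all marks $(S,i)$ of that width, sorted by the suffixes $S[i\dd]$. We apply Lemma~\ref{lem:blind} to these suffixes and Lemma~\ref{lem:filter} to the corresponding array of gaps. This completes the index. It uses constant space per mark and per cell, so its size is $\Oh(n\log n)$.

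\paragraph{Candidates.}
The \emph{offset} of an occurrence of $P$ in a strip is the number of its rows above its first marked row. By~(a), every occurrence has an offset in $\{0,\dots,s-1\}$.

Fix $d$ in this range. A mark $(S,i)$ of width $w$ is a \emph{candidate} if its gap is at least $d$ and $S[i\dd]$ begins with $P[d+1\dd h]$. A candidate is \emph{genuine} if $P$ occurs in $S$ at position $i-d$. By these definitions, the genuine candidates correspond one-to-one to the occurrences with offset $d$.

\begin{lemma}\label{lem:all}
If one candidate is genuine, then all candidates are.
\end{lemma}
\begin{proof}
Let $(S,i)$ and $(S',i')$ be candidates. The suffixes $S[i\dd]$ and $S'[i'\dd]$ agree on their first $h-d$ symbols, and $h-d\ge w-(s-1)\ge s$. In both strips, the $d$ preceding positions are unmarked. Applying~(b) $d$ times, moving up by one row each time, shows that the strips agree on these positions too. Hence $S[i-d\dd i-d+h-1]=S'[i'-d\dd i'-d+h-1]$.
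\end{proof}

\paragraph{Answering a query.}
First compute $I(P[t])$, and thus the name of $P[t]$, for $t=1,\dots,h$. This takes $\Oh(m)$ time. If some row does not occur in $T$, then neither does $P$. Otherwise, we can now test whether $P$ occurs at any given cell in $\Oh(h)$ time, by checking that it fits there and using~\eqref{eq:test} for each row. For each $d=0,\dots,s-1$ we do the following.
\begin{enumerate}
\item Search for the sequence of names of $P[d+1\dd h]$ in the list for width $w$, obtaining an interval $I$ (Lemma~\ref{lem:blind}).
\item Start listing the marks in $I$ with gap at least $d$ (Lemma~\ref{lem:filter}). If there are any, test whether $P$ occurs $d$ rows above the first one.
\item If the test succeeds, finish the listing and report position $i-d$ of $S$ for each listed mark $(S,i)$. Otherwise, report nothing for this $d$.
\end{enumerate}

Suppose that $P$ has an occurrence with offset $d$. Then some suffix in the list begins with $P[d+1\dd h]$, so by Lemma~\ref{lem:blind} the marks in step~2 are exactly the candidates. By Lemma~\ref{lem:all} all of them are genuine. So the test succeeds, and we report exactly the occurrences with offset $d$. If $P$ has no such occurrence, we report nothing, since a successful test would exhibit one. Every occurrence is therefore reported exactly once.

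Each value of $d$ costs $\Oh(h+s)=\Oh(h)$ time, plus constant time per reported occurrence. The total is $\Oh(m+sh+k)=\Oh(m+k)$, which proves Theorem~\ref{thm:main}.

\section{Marking by Majority}\label{sec:marking}

It remains to prove Lemma~\ref{lem:marking}.

\paragraph{The rule.}
Call position $i$ of a strip $S$ of width $w$ \emph{light} if $i\le H-s$ and
\[
\occ(S[i\dd i+s])\le \tfrac12\occ(S[i+1\dd i+s]).
\]
We mark the light positions and the positions divisible by $s$. The latter guarantee~(a).

For~(b), let $X=S[i+1\dd i+s]=S'[i'+1\dd i'+s]$. Neither position is light. So more than half of the occurrences of $X$ in $T$ have $S[i]$ directly above them, and more than half have $S'[i']$ directly above them. Some occurrence has both, and hence $S[i]=S'[i']$.

\paragraph{Counting the marks.}
There are at most $W$ strips of width $w$, each with at most $H/s\le 2H/w$ positions divisible by $s$. Over all widths, this gives at most $\sum_{w\le W}2n/w=\Oh(n\log n)$ marks.

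Charge each light position $i$ of a strip $S$ to the bottom-left cell of the rectangle $S[i\dd i+s]$. Fix a cell $c$. Let $A_w$ and $B_w$ be the rectangles of $T$ with bottom-left corner $c$, width $w$, and heights $\lceil w/2\rceil$ and $\lceil w/2\rceil+1$, respectively. The cell $c$ is charged at most once for each width $w$, and this happens exactly when $B_w$ fits in $T$ and $\occ(B_w)\le\frac12\occ(A_w)$. Since $A_{w+2}$ has the same height as $B_w$ and is wider, these rectangles form two nested chains,
\begin{equation}\label{eq:chains}
A_1\subseteq B_1\subseteq A_3\subseteq B_3\subseteq\cdots
\qquad\text{and}\qquad
A_2\subseteq B_2\subseteq A_4\subseteq B_4\subseteq\cdots,
\end{equation}
each continued for as long as it fits in $T$. Along a chain, $\occ$ never increases and stays between $1$ and $n$, so at most $\log n$ steps can reduce it by a factor of two or more. Thus $c$ is charged at most $2\log n$ times, and there are at most $2n\log n$ light positions altogether. This proves Lemma~\ref{lem:marking}.

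\section{Construction Time}\label{sec:construction}

Theorem~\ref{thm:main} does not depend on this section. Here $\tOh(\cdot)$ hides factors polylogarithmic in $n$, and we use the fact that the dictionary for $N$ keys can be built deterministically in $\Oh(N(\log\log N)^2)$ time~\cite{Ruzic}.

\begin{theorem}\label{thm:construction}
The index of Theorem~\ref{thm:main} can be built deterministically in $\tOh(n)$ time.
\end{theorem}

\paragraph{Comparing rectangles.}
Following Karp, Miller and Rosenberg~\cite{KMR}, we number all $2^a\times2^b$ rectangles of $T$ so that two rectangles of the same shape get the same number if and only if they are equal. For $a=b=0$ we sort the characters. For each of the $\Oh(\log^2 n)$ larger shapes, we sort the pairs of numbers given to the two halves. Any rectangle of $T$ is covered by four equally shaped numbered rectangles placed in its corners. Their numbers form its \emph{signature}, which is available in constant time and identifies it among rectangles of its shape. These tables are discarded after the construction.

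Binary search with signatures finds the longest common prefix of two row suffixes, or of two suffixes of strips of equal width, in $\tOh(1)$ time. We can therefore sort the row suffixes in $\tOh(n)$ time. After that, a binary search among them gives the name of any symbol of any strip in $\tOh(1)$ time.

\paragraph{Finding the light positions.}
We treat the two chains in~\eqref{eq:chains} separately. In the spirit of Giancarlo's linearisation~\cite{G95}, let the \emph{profile} of a cell be the sequence of signatures along its chain. We do not store profiles, as each term is available in constant time. By nesting, two profiles that agree on their $t$-th term agree on all earlier terms. So two profiles can be compared by binary search, and all of them can be sorted lexicographically in $\tOh(n)$ time.

Let $f_c(t)$ be the number of occurrences of the $t$-th rectangle in the chain of $c$. It equals the number of profiles that share their first $t$ terms with the profile of $c$. These profiles are consecutive in sorted order, so we can compute $f_c(t)$ in $\tOh(1)$ time.

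If $f_c(t+1)\le f_c(t)/2$, then some power of two $q\le n$ satisfies $f_c(t+1)<q\le f_c(t)$. For each cell $c$ and each power of two $q\le n$, we therefore binary search for the last $t$ with $f_c(t)\ge q$, if there is one. We then check whether the step from $t$ to $t+1$ goes from some $A_w$ to $B_w$ and at least halves $f_c$. This finds all light positions in $\tOh(n)$ time.

\paragraph{Assembling the index.}
Add the positions divisible by $s$. Sorting all marks by width, strip and position removes duplicates and gives the gaps. Then sort the marks of each width by their suffixes, at $\tOh(1)$ time per comparison.

The trie of Lemma~\ref{lem:blind} is built from a sorted list and the longest common prefixes of neighbours, by inserting the strings from left to right and keeping the rightmost path on a stack. This takes linear time, plus one symbol lookup per edge and the time to build the dictionaries. The links and pointers of Lemma~\ref{lem:filter} are filled in by one right-to-left sweep in $\Oh(N+s)$ time, and the terms $s$ sum to at most $\min(H,W)^2\le n$. As there are $\Oh(n\log n)$ marks, Theorem~\ref{thm:construction} follows.

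\end{document}
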